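\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The complexity of many cells in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study the largest total number of faces of $m$ cells in an arrangement of $n$ hyperplanes in $\R^d$. Its order of magnitude has been known for $d\le 3$, whereas for $d\ge4$ the best upper bound has been $m^{1/2}n^{d/2}$, up to logarithmic factors. For every even $d$ and all $m\le n^2$, we show that the true order is $m^{2/3}n^{d/2-1/3}+n^{d/2}$. For odd $d$ and $m\le n^3$, we determine the order up to a factor $(\log n)^{1/3}$. For larger $m$, we lower the exponent in the known bound wherever that bound is not attained, and we find the exact order on a series of further intervals. The proof combines a selection procedure for the cones of a conical tessellation with an inequality for the faces shared by two cones.
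\end{abstract}

\section{Introduction}\label{sec1}

A basic question of combinatorial geometry asks how many faces a given number of cells in an arrangement of hyperplanes can have altogether. We denote by $K_d(m,n)$ the maximum for at most $m$ cells and at most $n$ hyperplanes in $\R^d$. Faces of all dimensions are counted, once for each of the chosen cells to which they belong. Throughout, $h:=\lfloor d/2\rfloor$, and the constants implied by $\lesssim$ and $\asymp$ depend only on $d$. The extreme cases are classical: a single cell can have order $n^h$ faces, and the whole arrangement order $n^d$. What happens in between is known as the many cells problem. It is a counterpart of the incidence problems of Szemer\'edi--Trotter type, and we refer to \cite{AS00} for a survey.

In the plane, the problem was first treated by Canham \cite{Can69}. The answer,
\begin{equation}\label{1.1}
K_2(m,n)\asymp m^{2/3}n^{2/3}+n\qquad (1\le m\le n^2),
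\end{equation}
is due to Edelsbrunner and Welzl \cite{EW86} for the lower bound, and to Clarkson, Edelsbrunner, Guibas, Sharir and Welzl \cite{CEGSW90} for the upper bound. After work in \cite{EH86} and \cite{EGS90}, Agarwal and Aronov \cite{AA92} proved that $K_3(m,n)\asymp m^{2/3}n+n^2$ for $n\le m\le n^3$. They also solved the problem in all dimensions if only facets are counted. For $d\ge4$, however, the facets no longer control the complexity of a cell. Here Aronov, Matou\v{s}ek and Sharir \cite{AMS94} obtained an upper bound, which Aronov and Sharir \cite{AS04} sharpened by a logarithmic factor to
\begin{equation}\label{1.2}
K_d(m,n)\lesssim m^{1/2}n^{d/2}(\log n)^{(h-2)/2}.
\end{equation}
The order $m^{1/2}n^{d/2}$ is attained if $m\asymp n^{d-2i}$ for some $i\in\{0,\dots,h\}$. Between these values, the upper and lower bounds have differed by a power of $n$, and as far as we know the exponents in (\ref{1.2}) have not been improved.

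Our main result closes this gap on the first of these intervals. For every even $d$ we show that
\begin{equation}\label{1.3}
K_d(m,n)\asymp m^{2/3}n^{h-1/3}+n^h\qquad(1\le m\le n^2),
\end{equation}
which extends (\ref{1.1}). For example, $n$ cells in $\R^4$ can have order $n^{7/3}$ faces and no more, whereas (\ref{1.2}) gives $n^{5/2}$. For odd $d$ we obtain the corresponding result for $m\le n^3$, up to a factor $(\log n)^{1/3}$. A second result covers all the intervals. It shows that the order $m^{1/2}n^{d/2}$ is reached \emph{only} at the values listed above, and that a power is saved in between. It also shows that $K_d(m,n)\asymp n^{d-i}$ for $n^{d-2i}\le m\le n^{d-2i+\delta}$, with some $\delta=\delta(d)>0$. We do not obtain the exact order for every $m$. What remains open is stated at the end of the paper.

The approach has a parallel in the theory of random conical tessellations. Hug and Schneider \cite{HS16}, adapting ideas of Miles, select a face of a tessellation, remove the hyperplanes through it, and consider the cone of the remaining tessellation that contains the face. In this way they pass between the face numbers of a cone and the measure of the subspaces that hit a cone of a coarser tessellation; see \cite[Sections 5 and 6]{HS16}. We apply a similar device to random parts of a fixed arrangement, with the subspaces spanned by the arrangement in place of the invariant measure. In this form it is related to the sampling technique of Clarkson and Shor \cite{CS89}. It allows us to collect the given cells into small groups that are hit by few subspaces. Within a group, we need to know that two cells have few subspaces of the middle dimension in common. This extension of Canham's planar lemma follows, after dualization, from the hard Lefschetz theorem for polytopes. The overall scheme, a partition followed by a bound of Canham's type in each part, is that of \cite{CEGSW90}.

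Section \ref{sec2} fixes the notation and translates the problem to cones. Section \ref{sec3} contains the inequality for two cones, and Section \ref{sec4} the selection procedure, which is the main step. In Section \ref{sec5} we recall a known recursion over the dimension. These tools are combined in Section \ref{sec6}, and the results on $K_d(m,n)$ are obtained in Section \ref{sec7}.

\section{Face numbers of Schl\"afli cones}\label{sec2}

We work with cones in $\R^{d+1}$, so that $d$ is the dimension of their cross-sections. Let $\Hc$ be a set of $n\ge1$ hyperplanes through $0$ in \emph{general position}, which means that any $d+1$ or fewer of them have linearly independent normals. They tessellate $\R^{d+1}$ into closed convex cones, the Schl\"afli cones of $\Hc$, or briefly the \emph{cones of} $\Hc$. By Schl\"afli's formula, their number is
\begin{equation}\label{2.1}
2\sum_{r=0}^d\binom{n-1}{r}.
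\end{equation}
General position is inherited by subsets of $\Hc$, and by the traces of the other hyperplanes on an intersection of some of them.

For $I\subset\Hc$, let $L_I$ be the intersection of the hyperplanes in $I$, with $L_\emptyset=\R^{d+1}$. For a cone $C$ of $\Hc$ and $0\le j\le d$, we put
$$ \Delta_j(C):=\{I\subset\Hc: |I|=j,\ C\cap L_I\ne\{0\}\},\qquad \varphi_j(C):=|\Delta_j(C)|.$$
If $I\in\Delta_j(C)$, we call $(I,C)$ a \emph{$j$-border}. By general position, $C\cap L_I$ is then a face of $C$ of codimension $j$, and its relative interior meets no hyperplane of $\Hc\setminus I$ outside the origin. Every face other than $\{0\}$ arises in this way.

Suppose that $n\ge d+1$. Then $C$ is pointed, and its cross-section is a simple $d$-polytope. The dual cone (in the random setting, the cone studied by Cover and Efron \cite{CE67}) is the positive hull of a simplicial $d$-polytope, whose boundary complex consists of the members of the families $\Delta_j(C)$.

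The following observation will be used twice. Let $1\le j\le d-1$, let the cones $C,C'$ be separated by $H\in\Hc$, and let $I\in\Delta_j(C)\cap\Delta_j(C')$ with $H\notin I$. Then
\begin{equation}\label{2.2}
{\rm conv}(C\cup C')\cap L_I\cap H\ne\{0\}.
\end{equation}
Indeed, the faces $C\cap L_I$ and $C'\cap L_I$ have dimension at least two. They therefore contain linearly independent points strictly on opposite sides of $H$, and the segment joining these points meets $H$.

The quantities to be estimated are
$$ T_j^d(m,n):=\max\sum_{C\in\Cc}\varphi_j(C),$$
where the maximum extends over all $\Hc$ with $|\Hc|\le n$ and all sets $\Cc$ of at most $m$ cones of $\Hc$. From the definition, and from (\ref{2.1}) applied in each $L_I$, we have
\begin{equation}\label{2.3}
T_j^d(m,n)\le mn^j,\qquad T_j^d(m,n)\lesssim n^d,\qquad T_j^d(km,n)\le k\,T_j^d(m,n)\quad(k\in{\mathbb N}).
\end{equation}

For a generic linear function, each vertex of a simple $d$-polytope is the highest or the lowest vertex of some face of dimension $\lceil d/2\rceil$ (see \cite{Sei95}). Since a vertex lies in $2^d$ faces, the total number of faces of a pointed cone $C$ of $\Hc$ is $\lesssim\varphi_h(C)$. The cones that are not pointed have boundedly many faces, and it follows that
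\begin{equation}\label{2.4}
T_j^d(m,n)\lesssim T_h^d(m,n)\qquad\mbox{for }h\le j\le d.
\end{equation}

\begin{lemma}\label{L2.1}
We have $K_d(m,n)\lesssim T_h^d(m,n+d+1)$.
\end{lemma}

\begin{proof}
To a given arrangement in $\R^d$ we add the facet hyperplanes of a simplex whose interior meets all faces of the arrangement. The chosen cells are replaced by their intersections with the simplex, which have at least as many faces. We identify $\R^d$ with $\R^d\times\{1\}\subset\R^{d+1}$ and perturb the hyperplanes slightly, so that their linear hulls are in general position. Each chosen cell changes only slightly in the Hausdorff metric. Face numbers of polytopes are lower semicontinuous \cite[Section 5.3]{Gru03}, so they do not decrease. Now we pass to positive hulls.
\end{proof}

The next lemma is a special case of the bound for the recursive teaching dimension due to Chen, Cheng and Tang \cite{CCT16}. We include their argument, since it is short.

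\begin{lemma}\label{L2.2}
Every set $\Cc$ of cones of $\Hc$ can be ordered, and sets $Z(C)\subset\Hc$ with $|Z(C)|\lesssim 1$ can be chosen, so that each $C\in\Cc$ is separated from each later cone by some hyperplane of $Z(C)$.
\end{lemma}

\begin{proof}
It suffices to find one cone that is singled out in $\Cc$ by prescribing its side of boundedly many hyperplanes; we then remove this cone and repeat. Say that $\Cc$ shatters $Y\subset\Hc$ if all $2^{|Y|}$ choices of sides occur in $\Cc$. Let $s$ be the largest size of a shattered set. By (\ref{2.1}) we have $s\le d+1$, and $s=0$ holds only if $|\Cc|=1$.

Let $s\ge1$ and $k:=s2^s+s$. Among the nonempty subsets of $\Cc$ defined by at most $k$ prescriptions, choose a smallest one, $\Cc'$, defined by prescriptions on $X\subset\Hc$. Suppose that $\Cc'$ shatters a set $Y$ with $|Y|=s$. Then $X\cap Y=\emptyset$, and each choice of sides on $Y$ defines a nonempty proper subset of $\Cc'$. By minimality, $|X|>k-s=s2^s$. For $H\in X$, the set $Y\cup\{H\}$ is not shattered by $\Cc$. Hence some choice of sides on $Y$ forces, within $\Cc$, the prescribed side of $H$. One and the same choice does this for at least $s$ hyperplanes of $X$. Replacing these $s$ prescriptions by that choice, we contradict minimality. Thus $\Cc'$ shatters no set of size $s$. After at most $d+1$ such steps, a single cone is left.
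\end{proof}

\section{A geometric inequality}\label{sec3}

Two cells of a planar arrangement have at most four bounding lines in common \cite{Can69}. We need a substitute for this in dimension $d=2j$. Two cones can then share all their bounding hyperplanes, and the appropriate statement concerns faces of codimension $j$.

We use the following theorem of Stanley \cite{Sta80} (see also \cite{McM93}). Let $\R[P]$ be the face ring of the boundary complex of a simplicial $k$-polytope $P$. Then there are linear forms $\theta_1,\dots,\theta_k,\omega$ such that, in the graded ring $A=\R[P]/(\theta_1,\dots,\theta_k)$, multiplication by $\omega^{k-2i}$ maps $A_i$ bijectively onto $A_{k-i}$, for $0\le i\le k/2$. Its application to subcomplexes in the proof below is an idea of Kalai \cite{Kal91}.

For a family $\Ic$ of $j$-element sets, let $\partial\Ic$ be the family of the $(j-1)$-element subsets of its members.

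\begin{lemma}\label{L3.1}
Let $d=2j\ge2$, let $C\ne C'$ be cones of $\Hc$, and let $\Ic\subset\Delta_j(C)\cap\Delta_j(C')$. Suppose that no hyperplane belonging to a member of $\Ic$ separates $C$ from $C'$. Then
$$ |\Ic|\lesssim|\partial\Ic|\le\varphi_{j-1}(C).$$
\end{lemma}

\begin{proof}
The second inequality is clear. For the first, let $S\subset\Hc$ be the union of the members of $\Ic$. We may assume that $|S|\ge d$, since otherwise $|\Ic|\le2^d$. Both $C$ and $C'$ lie in the same cone $Q$ of $S$. Let $H\in\Hc$ separate $C$ from $C'$. Then $Q\cap H$ is a pointed cone of the tessellation induced by $S$ in the $d$-dimensional space $H$. By (\ref{2.2}), it meets $L_I$ outside the origin for every $I\in\Ic$. Passing to the dual cone, we see that the simplicial complex $\Gamma$ generated by $\Ic$ is a subcomplex of the boundary of a simplicial polytope $P$ of dimension $k=2j-1$.

By Stanley's theorem with $i=j-1$, the ring $\R[P]/(\theta_1,\dots,\theta_k,\omega)$ vanishes in degree $j$. The same is true for its quotient $\R[\Gamma]/(\theta_1,\dots,\theta_k,\omega)$. Therefore
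$$ |\Ic|\le\dim\R[\Gamma]_j\le 2j\,\dim\R[\Gamma]_{j-1}.$$
A nonzero monomial of degree $j-1$ in $\R[\Gamma]$ has its support in a member of $\partial\Ic$, and each member accounts for at most $4^j$ monomials. Hence the right side is at most $2j\,4^j|\partial\Ic|$.
\end{proof}

\section{A selection procedure}\label{sec4}

In this section, $d=2j\ge2$. Before going into details, we describe the strategy. We select about $\mu$ of the $m$ given cones at random, as leaders, and insert the hyperplanes in random stages. Each cone is followed until the cone of the current tessellation that contains it has lost all its leaders. This produces groups of about $m/\mu$ cones. A border whose subspace is used only once in its group is counted by a deletion argument (Lemma \ref{L4.1}), and the other borders are counted by Lemma \ref{L3.1}. Running through all stages would cost a factor $\log n$. We therefore stop early, and we use Lemma \ref{L2.2} to deal with the cones that are left.

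Let integers $1\le\mu\le m$ and $n$ be given. We call a function $g:[1,\infty)\to[0,\infty)$ \emph{admissible} if it is nondecreasing and satisfies
$$ g(\lambda r)\le\lambda^dg(r)\quad(\lambda,r\ge1),\qquad T_j^d(\mu,r)\le g(r)\quad(r=1,\dots,n).$$
By (\ref{2.3}), the function $g(r)=\mu r^j$ is admissible.

We fix $\Hc$ with $d+1\le|\Hc|\le n$, a subset $\Hc_0\subset\Hc$ of $d+1$ hyperplanes, and a set $\Cc$ of at most $m$ cones of $\Hc$, ordered according to Lemma \ref{L2.2}. To $H\in\Hc$ we assign the weight
$$ w(H):=\frac1n+\frac1m\,|\{C\in\Cc:H\in Z(C)\}|+{\bf 1}\{H\in\Hc_0\}.$$
The total weight $W$ satisfies $1\le W\lesssim1$. Let $U_H$, $H\in\Hc$, be independent and uniformly distributed in $[0,1]$. For $r\ge1$, put
$$ R_r:=\{H\in\Hc:U_H\le r\,w(H)\},\qquad p_r(H):=\min\{1,r\,w(H)\}.$$
Since $\Hc_0\subset R_r$, the cones of $R_r$ are pointed. For $r\ge n$ we have $R_r=\Hc$. As $|R_r|$ is a sum of independent indicators with mean at most $Wr$, we also have
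\begin{equation}\label{4.1}
\E(1+|R_r|/r)^d\lesssim1.
\end{equation}
Independently of the $U_H$ and of each other, the cones of $\Cc$ are declared \emph{leaders} with probability $\mu/m$. A cone of $R_r$ is \emph{occupied} if it contains a leader.

For $0\le a\le j$, let $N_a(r)$ be the number of triples $(I,Q,v)$ of the following kind: $I\subset\Hc$ has $a$ elements, $Q$ is a cone of $R_r$ or of $R_{2r}$ that is contained in an occupied cone of $R_r$, and $v$ is an extreme ray of $Q\cap L_I$. In particular, $N_a(r)$ bounds the number of subspaces $L_I$ hitting these cones, summed over the cones. The next lemma resembles the passage between hitting measures and face numbers in \cite{HS16}.

\begin{lemma}\label{L4.1}
If $g$ is admissible and $1\le r\le2n$, then $\E N_a(r)\lesssim(n/r)^ag(r)$.
\end{lemma}

\begin{proof}
Let $(I,Q,v)$ be one of the triples. Then $v$ is a ray of the tessellation induced by $\Hc$. It lies in a set $J(v)$ of precisely $d$ hyperplanes of $\Hc$, and we have $I\subset J(v)$ and $J(v)\setminus I\subset R_{2r}$. Moreover, the event $B_v$ that $v$ lies in an occupied cone of $R_r$ occurs. This event says that there is a leader whose interior is not strictly separated from $v$ by any hyperplane of $R_r$. It is unaffected by the removal or insertion of hyperplanes through $v$, and so it is independent of $(U_H)_{H\in J(v)}$.

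A ray lies in at most $2^d$ cones of each tessellation. Using $p_{2r}(H)\le2p_r(H)$ and $p_r(H)\ge r/(2n)$, we get
$$ \E N_a(r)\lesssim\sum_v\sum_{I\subset J(v),\,|I|=a}\Pb(B_v)\prod_{H\in J(v)\setminus I}p_{2r}(H)
\lesssim\Big(\frac nr\Big)^a\sum_v\Pb(B_v)\prod_{H\in J(v)}p_r(H).$$
By the same independence, the last sum is the expected number of rays that are extreme rays of an occupied cone of $R_r$. If there are $\ell$ leaders, then by (\ref{2.4}) and (\ref{2.3}) the number of such rays is
$$ \lesssim T_j^d(\ell,|R_r|)\le(1+\ell/\mu)\,g(|R_r|)\le(1+\ell/\mu)(1+|R_r|/r)^d\,g(r).$$
Since $\ell$ is independent of $R_r$ and $\E\ell\le\mu$, the assertion follows from (\ref{4.1}).
\end{proof}

For two points in a common cone of $R_r$, consider the total weight of the hyperplanes of $\Hc$ that separate them strictly. Let $\gamma(r)$ be the maximum of this weight over all such pairs.

\begin{lemma}\label{L4.2}
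There is a constant $c=c(d)$ such that $\Pb(\gamma(r)\le c\,r^{-5/6})\ge1/2$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Since $\gamma(r)\le W$, we may assume that $r$ is large. We have $p_r(H)\ge1-e^{-rw(H)}$. Hence $R_r$ can be coupled so as to contain a sample of independent hyperplanes with distribution $w/W$, whose size is Poisson with mean $rW\ge r$. With probability at least $3/4$, this size is at least $r/2$. The sets of hyperplanes that strictly separate two points form a range space whose VC-dimension is bounded in terms of $d$. By the $\eps$-net theorem \cite{HW87}, a sample of size at least $c'\eps^{-1}\log(1/\eps)$, with $c'=c'(d)$, meets all ranges of measure greater than $\eps$, with probability at least $3/4$. We apply this with $\eps=r^{-5/6}$ and note that no hyperplane of $R_r$ strictly separates two points of a common cone of $R_r$.
\end{proof}

We can now count the $j$-borders $(I,C)$ with $C\in\Cc$. Let $r_0$ be the least power of two with $r_0\ge\min\{n,\mu^3\}$. The \emph{stages} are the numbers $r=1,2,4,\dots,r_0$. Let $Q_r(C)$ be the cone of $R_r$ that contains $C$. If $Q_r(C)$ is unoccupied at some stage, we take the first such stage and call $P(C):=Q_r(C)$ the \emph{home} of $C$. Otherwise we call $C$ \emph{residual} and put $P(C):=Q_{r_0}(C)$.

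The \emph{label} of a border $(I,C)$ consists of $I$, the sides of the hyperplanes of $I$ on which $C$ lies, and $P(C)$. The cone $P(C)\cap L_I$ is pointed and different from $\{0\}$, so it has an extreme ray. Hence the number of labels is at most
\begin{equation}\label{4.2}
X_1:=2^j\Big(n^j\,|\{\mbox{cones of }R_1\}|+\sum_{r}N_j(r)\Big),
\end{equation}
where the sum runs over the stages. By (\ref{2.1}), (\ref{4.1}) and Lemma \ref{L4.1},
\begin{equation}\label{4.3}
\E X_1\lesssim n^j+\sum_r(n/r)^jg(r).
\end{equation}
At most $X_1$ borders have a label that no other border has. We consider the remaining ones in two cases.

\medskip
\noindent\emph{Cones that are not residual.} If $(I,C)$ and $(I,C')$ have the same label, then $C'\subset P(C)$, and no hyperplane of $I$ separates $C$ from $C'$. Let $s(C)$ be the number of cones of $\Cc$ in $P(C)$ if $C$ is not residual, and $s(C):=0$ otherwise. By Lemma \ref{L3.1}, the number of borders of non-residual cones that share their label is
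$$ \lesssim X_2:=\sum_{C\in\Cc}s(C)\varphi_{j-1}(C).$$
Fix $C$ and the variables $U_H$. The sets $\{C'\in\Cc:C'\subset Q_r(C)\}$ are nested, so we can list $\Cc$ in such a way that they are initial segments. An initial segment without a leader ends before the first leader. Hence $\E s(C)\le m/\mu$, and
\begin{equation}\label{4.4}
\E X_2\le\frac m\mu\,T_{j-1}^d(m,n).
\end{equation}

\medskip
\noindent\emph{Residual cones.} If $\mu^3\ge n$, then $R_{r_0}=\Hc$, and the borders of residual cones have distinct labels. So let $\mu^3<n$, and hence $r_0\ge\mu^3$. In each occupied cone $Q$ of $R_{r_0}$ we fix a point $x_Q$ that lies on no hyperplane of $\Hc$.

Consider the borders with a given label, belonging to the set $I$ and the occupied cone $Q$. We discard the one whose cone comes last in the order of $\Cc$. In total, at most $X_1$ borders are discarded. Let $(I,C)$ be one of the others. Some $H\in Z(C)$ separates $C$ from that last cone, and $H\notin I$, because the labels agree. Thus $Q\cap L_I$ has points strictly on both sides of $H$. It follows that $Q\cap L_I$ has an extreme ray $v$ that is strictly separated from $x_Q$ by $H$. We choose such a ray and append it to the label of $(I,C)$.

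There are at most $2^jN_j(r_0)\le X_1$ extended labels. It remains to bound the number of triples $(I,C,C')$ for which $C\ne C'$ and the borders $(I,C)$, $(I,C')$ have the same extended label. For fixed $C$ and $C'$, let $\Ic(C,C')$ be the family of these sets $I$. By Lemma \ref{L3.1}, the number of triples is
$$ \lesssim\sum_{C\ne C'}|\partial\Ic(C,C')|.$$

Let $I'\in\partial\Ic(C,C')$, say $I'\subset I\in\Ic(C,C')$, and let $Q$ and $v$ be taken from the common extended label. The ray $v$ is an extreme ray of the section of $Q\cap L_{I'}$ by one hyperplane. Hence it lies in a two-dimensional face $e$ of $Q\cap L_{I'}$. Each of the sets $Z(C)$ and $Z(C')$ contains a hyperplane that strictly separates $x_Q$ from $v$, and hence from one of the two extreme rays of $e$. By the definition of the weights, at most $2m\gamma(r_0)$ cones of $\Cc$ have this property for given $Q$ and $e$. So each triple $(I',Q,e)$ arises from at most $4m^2\gamma(r_0)^2$ pairs $(C,C')$. The cones $Q\cap L_{I'}$ have simple cross-sections, so there are at most $d\,N_{j-1}(r_0)$ triples $(I',Q,e)$.

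On the event of Lemma \ref{L4.2} for $r=r_0$, the number of triples $(I,C,C')$ is therefore
$$ \lesssim X_3:=m^2r_0^{-5/3}N_{j-1}(r_0).$$
We apply Lemma \ref{L4.1} with the admissible function $\mu r^j$ and obtain
\begin{equation}\label{4.5}
\E X_3\lesssim m^2r_0^{-5/3}(n/r_0)^{j-1}\mu r_0^j=m^2n^{j-1}\mu\,r_0^{-2/3}\le\frac{m^2n^{j-1}}{\mu}.
\end{equation}

Put $X_3:=0$ if $\mu^3\ge n$. We have shown that, with probability at least $1/2$, the deterministic number $\sum_{C\in\Cc}\varphi_j(C)$ is $\lesssim X_1+X_2+X_3$. Hence it is $\lesssim\E(X_1+X_2+X_3)$. Arrangements of at most $d$ hyperplanes have boundedly many borders, so (\ref{4.3}), (\ref{4.4}) and (\ref{4.5}) give the following result.

\begin{proposition}\label{P4.1}
Let $d=2j\ge2$ and $1\le\mu\le m$, and let $g$ be admissible. Then
$$ T_j^d(m,n)\lesssim n^j+\sum_r\Big(\frac nr\Big)^jg(r)+\frac m\mu\,T_{j-1}^d(m,n)+{\bf 1}\{\mu^3<n\}\frac{m^2n^{j-1}}{\mu},$$
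where $r$ runs through the powers of two with $1\le r\le2\mu^3$.
\end{proposition}

\section{Sections by hyperplanes}\label{sec5}

The following recursion is not new. It comes from the deletion argument in the proof of the zone theorem \cite{ESS93}, and it is the main tool of Aronov and Sharir \cite{AS04}; see also \cite{EGS90}. We need it with an arbitrary starting point $n_1$.

\begin{lemma}\label{L5.1}
Let $1\le j\le d-1$ and $d\le n_1\le n$. Then
\begin{equation}\label{5.1}
T_j^d(m,n)\lesssim\Big(\frac n{n_1}\Big)^jT_j^d(m,n_1)+\max\sum_{r=n_1+1}^n\Big(\frac nr\Big)^jT_j^{d-1}(m_r,r),
\end{equation}
where the maximum is over integers $m_r\ge0$ with $\sum_r m_r\le m$.
\end{lemma}

\begin{proof}
By monotonicity of the right side, we may assume that $|\Hc|=n$. Let $H_1,\dots,H_n$ be a uniform random ordering of $\Hc$. Let $\Cc_r$ be the set of cones of $\{H_1,\dots,H_r\}$ that contain a cone of $\Cc$, and let $b_r$ be the number of their $j$-borders. Put $m_r:=|\Cc_r|-|\Cc_{r-1}|$, so that $\sum_r m_r\le m$.

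The expected number of borders $(I,Q)$ with $Q\in\Cc_r$ and $H_r\notin I$ is $(1-j/r)\,\E b_r$. To each of them we assign the border $(I,Q')$ with $Q\subset Q'\in\Cc_{r-1}$. Two borders have the same image only if $H_r$ splits $Q'$ into two cones of $\Cc_r$, which happens for $m_r$ cones $Q'$. In that case, (\ref{2.2}) shows that $I$ defines a $j$-border of the cone $Q'\cap H_r$ in the tessellation induced on $H_r$. Thus
$$ (1-j/r)\,\E b_r\le\E b_{r-1}+\E T_j^{d-1}(m_r,r).$$
Since $(1-j/r)\binom rj=\binom{r-1}j$, the assertion follows after dividing by $\binom{r-1}{j}$ and summing over $r$.
\end{proof}

Our bounds will be expressed by the following functions. Let $\eps_0:=1/2$ and $\eps_k:=9^{-k}$ for $k\ge1$, and put $\alpha_k:=1/2+\eps_k$. For $d\ge2k$, define
\begin{equation}\label{5.2}
G_k^d(m,n):=\sum_{i=0}^kn^{d-i}\min\Big\{1,\frac m{n^{d-2i}}\Big\}^{\alpha_k}.
\end{equation}
This function is concave and nondecreasing in $m$. For $\rho<r\le2\rho$ we have $G_k^{d-1}(m_r,r)\lesssim G_k^{d-1}(m_r,\rho)$. By Jensen's inequality, the sum of $G_k^{d-1}(m_r,\rho)$ over these $r$ is at most $\rho\,G_k^{d-1}(m/\rho,\rho)=G_k^d(m,\rho)$. Hence (\ref{5.1}) has the following consequence: if $T_j^{d-1}\lesssim G_k^{d-1}$, then
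\begin{equation}\label{5.3}
T_j^d(m,n)\lesssim\Big(\frac n{n_1}\Big)^jT_j^d(m,n_1)+\sum_\rho\Big(\frac n\rho\Big)^jG_k^d(m,\rho),
\end{equation}
where $\rho$ runs through those of the numbers $n_1,2n_1,4n_1,\dots$ that do not exceed $n$.

\section{Upper bounds for conical tessellations}\label{sec6}

We now combine the two recursions. Proposition \ref{P4.1} passes from codimension $j-1$ to codimension $j$ in dimension $2j$, and Lemma \ref{L5.1} then raises the dimension. The right side of Proposition \ref{P4.1} involves $T_j^d$ itself, through $g$. It does so for fewer cones, however, and this will allow us to absorb that term.

\begin{theorem}\label{T6.1}
For $j\ge0$, $d\ge\max\{1,2j\}$ and all $m,n\ge1$, we have
\begin{equation}\label{6.1}
T_j^d(m,n)\lesssim G_j^d(m,n).
\end{equation}
For $j\ge1$ and all $m,n\ge1$, we also have
\begin{equation}\label{6.2}
T_j^{2j}(m,n)\lesssim m^{2/3}n^{j-1/3}+n^j.
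\end{equation}
\end{theorem}

\begin{proof}
With the abbreviation $x_i=x_i(m,n):=m/n^{d-2i}$, definition (\ref{5.2}) reads
\begin{equation}\label{6.3}
G_k^d(m,n)=m^{1/2}n^{d/2}\sum_{i=0}^k\min\{x_i^{\eps_k},x_i^{-1/2}\}.
\end{equation}
We use induction on $j$. For $j=0$, assertion (\ref{6.1}) follows from (\ref{2.3}). Let $j\ge1$, and suppose that (\ref{6.1}) holds for $j-1$ in all admitted dimensions. In the first three steps, $d=2j$.

\medskip
\noindent\emph{Step 1: a preliminary bound.} Put $\eta:=\eps_{j-1}/3\le1/6$ and
$$ \psi=\psi(m,n):=\sum_{i=0}^j\min\{x_i,x_i^{-1}\}^\eta.$$
We claim that
\begin{equation}\label{6.4}
T_j^d(m,n)\lesssim m^{1/2}n^j\psi(m,n).
\end{equation}
Since $x_j=m$, we have $m^{-\eta}\le\psi\le j+1$. Fix $n_0$, and let $A$ be the least constant with $T_j^d(m,n)\le A\,m^{1/2}n^j\psi(m,n)$ for all $m\ge1$ and all $n\le n_0$. It is finite by (\ref{2.3}). We have to bound $A$ independently of $n_0$.

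Let $n\le n_0$ and $1\le\mu\le m$. The function $g(r):=A\mu^{1/2}r^j\psi(\mu,r)$ is admissible, since each of its summands is piecewise a power of $r$ with exponent between $j-\eta d\ge0$ and $j+\eta d\le d$. For $i<j$, the numbers $x_i(\mu,r)$, $r=1,2,4,\dots$, form a geometric progression with ratio at most $1/4$. Summing over the powers of two up to $2\mu^3$, we therefore get
$$ \sum_r\psi(\mu,r)\lesssim1+\mu^{-\eta}\log(2\mu)\lesssim1.$$
Thus Proposition \ref{P4.1} gives
\begin{equation}\label{6.5}
T_j^d(m,n)\lesssim n^j+A\mu^{1/2}n^j+\frac m\mu\,T_{j-1}^d(m,n)+{\bf 1}\{\mu^3<n\}\frac{m^2n^{j-1}}{\mu}.
\end{equation}

Let $L\ge(j+1)^2$ be a constant, to be fixed below, and write $B:=m^{1/2}n^j\psi$. Note that $n^j\le B$ and $m^{2/3}\le m\psi^2$. If $m\psi^2<L$, then $m\le L^{3/2}$, and so $T_j^d(m,n)\le mn^j\le L^{3/2}B$. Otherwise we choose $\mu:=\lceil m\psi^2/L\rceil$. Then $\mu\le m$ and $m\psi^2/L\le\mu\le2m\psi^2/L$, and the second term in (\ref{6.5}) is at most $2AL^{-1/2}B$.

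By the induction hypothesis and (\ref{6.3}), and since $3\eta=\eps_{j-1}\le1/2$, we have $T_{j-1}^d(m,n)\lesssim m^{1/2}n^j\psi^3$. Hence the third term is $\lesssim LB$.

If the fourth term is present, then $m^{2/3}\le L\mu<Ln^{1/3}$, so that $x_{j-1}=m/n^2\le L^{3/2}$. This implies $x_{j-1}^{1/2}\le L^{3/2}\psi^3$. The fourth term is then at most
$$ L\psi^{-2}m^{1/2}n^jx_{j-1}^{1/2}\le L^{5/2}B.$$
Altogether, $A\le c\,(AL^{-1/2}+L^{5/2})$ with a constant $c=c(d)$. Choosing $L\ge4c^2$, we obtain $A\lesssim1$, which proves (\ref{6.4}).

\medskip
\noindent\emph{Step 2: proof of} (\ref{6.2}). If $m>n^2$, then (\ref{6.4}) gives
$$ T_j^d(m,n)\lesssim m^{1/2}n^j\le m^{2/3}n^{j-1/3}.$$
Let $m\le n^2$. We use (\ref{6.5}) again, now with $A\lesssim1$ and with the trivial bound $T_{j-1}^d(m,n)\le mn^{j-1}$. This yields
$$ T_j^d(m,n)\lesssim\mu^{1/2}n^j+\frac{m^2n^{j-1}}{\mu}\qquad(1\le\mu\le m).$$
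The choice $\mu:=\lceil(m^2/n)^{2/3}\rceil\le m$ gives (\ref{6.2}).

\medskip
\noindent\emph{Step 3: proof of} (\ref{6.1}) \emph{for} $d=2j$. For $m\ge n^d$ we use (\ref{2.3}). For $m\le n^2$ we use (\ref{6.2}) and $\alpha_j\le2/3$. In the remaining case we have $j\ge2$, hence $\eps_j=\eta/3$, and
$$ n^{D-2}\le m\le n^D\qquad\mbox{with }D=d-2i\ge4$$
for some $i\ge0$. Thus $n^{-2}\le x_i\le1\le x_{i+1}$. By (\ref{6.3}), we must show that
\begin{equation}\label{6.6}
\frac{T_j^d(m,n)}{m^{1/2}n^j}\lesssim x_i^{\eta/3}+x_{i+1}^{-1/2}.
\end{equation}
If $m\ge n^{D-1}$, then $x_{i+1}^{-1}\le x_i$, so that $\psi\lesssim x_i^\eta$, and (\ref{6.6}) follows from (\ref{6.4}).

Let $m<n^{D-1}$, and put $n_1:=\lceil m^{1/(D-1)}\rceil$. Then $n^{2/3}\le n_1\le n$. Bounded values of $n$ are trivial, so we may assume that $n_1\ge d$. We have $x_i(m,n_1)\asymp n_1^{-1}$ and $x_{i+1}(m,n_1)\asymp n_1$, hence $\psi(m,n_1)\lesssim n_1^{-\eta}$. By (\ref{2.4}) and the induction hypothesis,
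$$ T_j^{2j-1}\lesssim T_{j-1}^{2j-1}\lesssim G_{j-1}^{2j-1}.$$
So we can apply (\ref{5.3}) with $k=j-1$. The numbers $x_l$ increase with $l$, and together with (\ref{6.3}) and (\ref{6.4}) we obtain
$$ \frac{T_j^d(m,n)}{m^{1/2}n^j}\lesssim n_1^{-\eta}+\sum_\rho\Big(x_i(m,\rho)^{3\eta}+x_{i+1}(m,\rho)^{-1/2}\Big)\lesssim n_1^{-\eta}+x_{i+1}(m,n)^{-1/2}.$$
Here we used that the first summands decrease geometrically in $\rho$, while the second ones increase geometrically. Since $n_1^{-1}\le n^{-2/3}\le x_i(m,n)^{1/3}$, this is (\ref{6.6}).

\medskip
\noindent\emph{Step 4: proof of} (\ref{6.1}) \emph{for} $d>2j$. We use induction on $d$. We may assume that $n\ge d$, and we apply (\ref{5.3}) with $k=j$ and $n_1=d$. The first term on its right side is $\lesssim n^j\le G_j^d(m,n)$. For $\rho\le n$, the $i$th summand of $(n/\rho)^jG_j^d(m,\rho)$ is at most $(\rho/n)^{\kappa_i}$ times the $i$th summand of $G_j^d(m,n)$, where
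$$ \kappa_i=d-i-j-\alpha_j(d-2i)\ge\frac d2-j-\eps_jd.$$
This is positive, because $(d-2j)/(2d)\ge1/(4j+2)>9^{-j}$. Hence the sum over $\rho$ is $\lesssim G_j^d(m,n)$, and the induction is complete.
\end{proof}

\section{Many cells}\label{sec7}

It remains to return to affine arrangements and to compare with lower bounds. These come from products, as in \cite{AMS94}, and we claim no novelty for them. The cells of a product of two arrangements are the products of their cells, and numbers of faces multiply. Hence
$$ K_{d_1+d_2}(m_1m_2,n_1+n_2)\ge K_{d_1}(m_1,n_1)\,K_{d_2}(m_2,n_2).$$

Let $0\le i\le h-1$ and $n^{d-2i-2}\le m\le n^{d-2i}$. We take $i$ planar factors with a single $n$-gon each, and $d-2i-2$ one-dimensional factors with $n$ cells each. As the last factor, we take a planar arrangement with $\lfloor m/n^{d-2i-2}\rfloor$ cells that realizes the lower bound in (\ref{1.1}). The product has at most $dn$ hyperplanes and at most $m$ chosen cells. Replacing $n$ by $\lfloor n/d\rfloor$, and $m$ by $\min\{m,\lfloor n/d\rfloor^{d-2i}\}$, affects only the constants. We obtain
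\begin{equation}\label{7.1}
K_d(m,n)\gtrsim n^{d-i}\Big(\frac m{n^{d-2i}}\Big)^{2/3}+n^{d-i-1}.
\end{equation}
If $d$ is odd and $m\le n$, then $h$ polygons and $m$ intervals show in the same way that the trivial bound $K_d(m,n)\lesssim mn^h$ is sharp.

For even $d$, the case $i=h-1$ of (\ref{7.1}) matches the upper bound given by Lemma \ref{L2.1} and (\ref{6.2}). For $d=2h+1$, we insert (\ref{6.2}) into (\ref{5.1}), with $n_1=d$. By H\"older's inequality,
$$ T_h^d(m,n)\lesssim n^h\Big(n+\max\sum_{r\le n}m_r^{2/3}r^{-1/3}\Big)\lesssim n^{h+1}+m^{2/3}n^h(\log 2n)^{1/3}.$$
This proves our main result.

\begin{theorem}\label{T7.1}
Let $d\ge2$ and $h=\lfloor d/2\rfloor$. If $d$ is even and $1\le m\le n^2$, then
$$ K_d(m,n)\asymp m^{2/3}n^{h-1/3}+n^h.$$
If $d$ is odd and $n\le m\le n^3$, then
$$ m^{2/3}n^h+n^{h+1}\lesssim K_d(m,n)\lesssim m^{2/3}n^h(\log 2n)^{1/3}+n^{h+1}.$$
\end{theorem}

For the other intervals, we use (\ref{6.1}) with $j=h$. Let $n^{d-2i-2}\le m\le n^{d-2i}$. The summands of $G_h^d(m,n)$ with index greater than $i$ are at most $n^{d-i-1}$. Since $\alpha_h>1/2$, those with smaller index are at most the $i$th one. Together with Lemma \ref{L2.1} and (\ref{7.1}), this gives the following theorem.

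\begin{theorem}\label{T7.2}
Let $d\ge2$, $h=\lfloor d/2\rfloor$ and $\alpha=\frac12+9^{-h}$. Let $0\le i\le h-1$ and $n^{d-2i-2}\le m\le n^{d-2i}$, and put $x=m/n^{d-2i}$. Then
$$ n^{d-i}x^{2/3}+n^{d-i-1}\lesssim K_d(m,n)\lesssim n^{d-i}x^{\alpha}+n^{d-i-1}.$$
In particular, for $1\le i\le h$ and $\delta=2-1/\alpha>0$,
$$ K_d(m,n)\asymp n^{d-i}\qquad\mbox{for }\ n^{d-2i}\le m\le n^{d-2i+\delta}.$$
\end{theorem}

In this notation, $m^{1/2}n^{d/2}=n^{d-i}x^{1/2}$. The upper bound of Theorem \ref{T7.2} is thus equal to
$$ m^{1/2}n^{d/2}\big(x^{\alpha-1/2}+(n^2x)^{-1/2}\big).$$
It follows that, for $1\le m\le n^d$, the order $m^{1/2}n^{d/2}$ is attained precisely if $m\asymp n^{d-2i}$ for some $i\in\{0,\dots,h\}$. If $m=n^t$ for any other fixed exponent $t\in[0,d]$, then (\ref{1.2}) is too large by a power of $n$.

We note a consequence for the random Schl\"afli cone $S_n$ of \cite{HS16}. This cone is chosen uniformly among the cones generated by $n\ge d+1$ random hyperplanes through the origin of $\R^{d+1}$. We assume only that the hyperplanes are almost surely in general position.

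\begin{corollary}\label{C7.1}
Let $d=2h$ and $k>0$. Among the cones of $n\ge d+1$ hyperplanes in general position in $\R^{d+1}$, the number of those with at least $kn^{h-1}$ faces is $\lesssim n^2/k^3+n/k$. Consequently, the total number $f(S_n)$ of faces of $S_n$ satisfies
$$ \Pb\big(f(S_n)\ge kn^{h-1}\big)\lesssim n^{-d}\Big(\frac{n^2}{k^3}+\frac nk\Big).$$
\end{corollary}

\begin{proof}
If there are $m$ such cones, then $mkn^{h-1}\lesssim m^{2/3}n^{h-1/3}+n^h$ by (\ref{6.2}). We solve for $m$ and divide by (\ref{2.1}).
\end{proof}

\noindent{\bf Remark.} Two gaps are left. The first is the factor $(\log 2n)^{1/3}$ for odd $d\ge5$; for $d=3$ it is known to be unnecessary \cite{AA92}. The second concerns the intervals with $i\le h-2$ in Theorem \ref{T7.2}. There the exact order is determined only at the upper endpoint and on an initial part, and the best exponent $\alpha$ lies between $\frac12+9^{-h}$ and $\frac23$. We have not tried to optimize the former value. We expect that (\ref{7.1}) is sharp for all $m$, but we have no proof of this.

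\end{document}
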